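# A Short Proof that Cyclic Patrols Are $2(1-1/k)$-Approximate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that $k\ge 2$ unit-speed robots patrol a finite set of sites in a metric space so that no site waits longer than $L$ for a visit. Afshani et al. (SoCG 2022) proved that there is then a *cyclic* solution, in which teams of evenly spaced robots follow disjoint tours, with latency at most $2(1-1/k)L$. We give a short, self-contained proof. An explicit formula cuts one piece out of each robot's trajectory, a fixed point of a monotone set map joins the pieces into a graph without leaves, and Euler's theorem supplies the tours. We also rederive the resulting approximation algorithms for fixed $k$.

## 1 Introduction

In the patrol-scheduling problem, $k$ robots of unit maximum speed must keep revisiting a set $P$ of $n$ sites in a metric space. The objective is the *latency*, the longest time for which a site goes unvisited. A schedule is an infinite object and need not follow any pattern. It is therefore useful to know how much is lost by considering only cyclic solutions, which have a finite description.

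**Related Work.** For one robot the problem is the travelling salesman problem (TSP); see Chevaleyre [6]. Pasqualetti et al. [10] studied teams of robots on chains, trees and graphs with cycles. Approximation algorithms for weighted sites were given by Afshani et al. [1], and Wang et al. [12] review more recent work.

The theorem proved here is due to Afshani et al. [2], whose proof is the only earlier one we know of. They shrink the robots' time intervals in a multi-stage sweep and record possible shortcuts in a bag graph and its line graph. They decompose the bag graph into 2-paths, claws and single edges, and then contract and Eulerize a third graph. A final case analysis distinguishes big components from small ones and distributes the robots whose intervals have vanished.

**Our results.** Section 3 reproves the theorem of [2] for every $k\ge2$ and every metric, with the same constant. We keep the outline of [2]: trim the trajectories, pay for shortcuts with the trimmed time, and duplicate edges to obtain Euler tours. Two changes remove the remaining machinery.

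- Each trajectory is trimmed independently, by a formula, and always retains its midpoint. No sweep is needed, and no robot is left over.
- All shortcuts are chosen at once by Banach's decomposition theorem [4], familiar from proofs of the Schröder–Bernstein theorem. The resulting graph has no vertex of degree one, so all components can be treated alike.

The only result used without proof in Section 3 is Euler's theorem. For completeness, Section 4 derives the approximation algorithms of [2] for fixed $k$.

## 2 Notation, Problem Statement, and Challenges

### 2.1 Notation and Problem Statement

We use the model of [1, 2]. Every two sites $s,s'$ are joined by a segment of length $d(s,s')$. The resulting space is called $C(P,d)$, and its shortest-path metric is again written $d$. For a finite set $X$ of points, $d(p,X)$ is the distance from $p$ to the nearest point of $X$.

Let $R=\{1,\dots,k\}$ be the set of robots. A *schedule* consists of functions $f_i:[0,\infty)\to C(P,d)$, for $i\in R$, with
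$$d(f_i(t),f_i(t'))\le |t-t'|.$$
A site $s$ is *visited* at time $t$ if $f_i(t)=s$ for some $i$. The *latency* is the supremum of the lengths of the open time intervals in which some site is not visited.

A *cyclic solution* partitions $P$ into groups and gives group $j$ a tour $T_j$ and $k_j\ge1$ robots, where $\sum_j k_j=k$. These robots follow $T_j$ at unit speed, evenly spaced. The latency is $\max_j \|T_j\|/k_j$, where $\|T_j\|$ is the length of the tour.

In a multigraph we allow loops and parallel edges. A loop contributes two to the degree, and two parallel edges form a cycle.

### 2.2 Challenges

During a time interval of length $L$, the robots of a latency-$L$ schedule trace $k$ walks of length at most $L$ that cover $P$. Traversing each walk in both directions gives latency $2L$, as observed in [2]. To do better, we must join the walks without lengthening them, so that some of them need to be traversed only once. The obstacle is a loose end, that is, an end of a walk that meets no other end. We will eliminate all loose ends.

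## 3 From an Arbitrary Schedule to a Cyclic Solution

**Theorem 1** (Afshani et al. [2])**.** *Let $k\ge2$. If $k$ robots can patrol $(P,d)$ with latency $L$, then there is a cyclic solution with latency at most $2(1-1/k)L$.*

### 3.1 Combinatorial Preliminaries

The first lemma is a finite case of Banach's decomposition theorem [4], with the standard fixed-point proof of Knaster and Tarski [8, 11].

**Lemma 2.** *For any maps $\varphi,\psi:R\to R$ there are sets $A,B\subseteq R$ with $\varphi(A)=R\setminus B$ and $\psi(B)=R\setminus A$.*

*Proof.* The map $F(S)=R\setminus\psi(R\setminus\varphi(S))$ preserves inclusion. Hence the chain $\emptyset\subseteq F(\emptyset)\subseteq F(F(\emptyset))\subseteq\cdots$ stabilizes at a set $A=F(A)$. Take $B=R\setminus\varphi(A)$. ∎

The second lemma is one case of the Eulerization lemma in [2].

**Lemma 3.** *A connected multigraph with $m\ge1$ edges and no vertex of degree one has a closed walk that uses every edge and takes at most $\max\{m,2m-2\}$ steps.*

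*Proof.* If $m=1$, the edge is a loop and we are done. For $m\ge2$ we find a set $Z$ of at least two edges that has even degree at every vertex.

If there is a cycle with at least two edges, let $Z$ be that cycle. Otherwise the non-loop edges form a spanning tree, and we let $Z$ be the set of loops. There are at least two loops: either the tree is a single vertex and all $m$ edges are loops, or it has two leaves, each of which must carry a loop.

Now duplicate every edge outside $Z$. All degrees become even, so there is an Euler tour. It takes $2m-|Z|\le 2m-2$ steps. ∎

### 3.2 Trimming the Trajectories

Fix a schedule of latency $L$ and put $h=L/2$. Shift the clock so that the schedule starts before time $-L$. The visiting times of a site form a closed set, so the site has a last visit at or before time $0$ and a first visit at or after time $0$. This gives the only consequence of the latency bound that we need:

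$$\text{every site is visited at times $-a$ and $b$, for some $a,b\ge0$ with $a+b\le 2h$.}\tag{$*$}$$

Let $x_i=f_i(-h)$ and $y_i=f_i(h)$, and let $X=\{x_1,\dots,x_k\}$ and $Y=\{y_1,\dots,y_k\}$. For each robot $i$ define
$$
\begin{aligned}
a_i&=\max\{t\in[0,h]: d(f_i(-t),Y)\le h-t\},\\
b_i&=\max\{t\in[0,h]: d(f_i(t),X)\le h-t\}.
\end{aligned}
$$
Both maxima exist, because the conditions are closed and hold for $t=0$. The *piece* of robot $i$ is its trajectory during $[-a_i,b_i]$. It may be a single point.

**Lemma 4.** *Every site lies on a piece.*

*Proof.* Let $s=f_j(-a)=f_i(b)$ as in $(*)$. The definitions are symmetric under reversal of time, so we may assume $b\le a$. Then $b\le a\le 2h-b$, which gives $b\le h$ and $|h-a|\le h-b$. Therefore
$$d(f_i(b),X)\le d(s,x_j)=d(f_j(-a),f_j(-h))\le|h-a|\le h-b.$$
So $0\le b\le b_i$, and $s$ lies on the piece of robot $i$. ∎

### 3.3 The Patrol Graph

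The start $f_i(-a_i)$ of piece $i$ is within distance $h-a_i$ of $x_i$, by the speed limit. By the definition of $a_i$, it is also within distance $h-a_i$ of some point $y_{\varphi(i)}$. Likewise, the end $f_i(b_i)$ is within distance $h-b_i$ of both $y_i$ and some point $x_{\psi(i)}$. So each end of a piece has two points to which it can be attached.

To choose between them, apply Lemma 2 to $\varphi$ and $\psi$, and set
$$
u_i=\begin{cases}y_{\varphi(i)}&\text{if } i\in A,\\ x_i&\text{if } i\notin A,\end{cases}
\qquad\qquad
v_i=\begin{cases}x_{\psi(i)}&\text{if } i\in B,\\ y_i&\text{if } i\notin B.\end{cases}
$$
Extend piece $i$ by shortest paths to a walk $W_i$ from $u_i$ to $v_i$. Its length is at most
$$(h-a_i)+(a_i+b_i)+(h-b_i)=L.$$

The *patrol graph* $G$ is the multigraph with the $2k$ vertices $x_1,\dots,x_k,y_1,\dots,y_k$ and one edge $u_iv_i$ for each robot $i$. We regard these vertices as distinct even if some of them occupy the same point.

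**Lemma 5.** *No vertex of $G$ has degree one.*

*Proof.* Write $[\,\cdot\,]$ for the indicator of a statement. Then
$$\deg x_j=[\,j\notin A\,]+|\{i\in B:\psi(i)=j\}|.$$
Since $\psi(B)=R\setminus A$, the two terms are both zero or both positive. The same holds for
$$\deg y_j=[\,j\notin B\,]+|\{i\in A:\varphi(i)=j\}|,$$
since $\varphi(A)=R\setminus B$. ∎

### 3.4 Forming the Tours

*Proof of Theorem 1.* Consider a component of $G$ with $m\ge1$ edges. By Lemma 5 we may apply Lemma 3 to it. In the closed walk obtained, replace each step along an edge $u_iv_i$ by $W_i$ or its reverse. This gives a closed walk in $C(P,d)$ of length at most $\max\{m,2m-2\}\,L$ that contains the pieces of the component's $m$ robots.

By Lemma 4, these closed walks together cover $P$. Assign each site to one walk containing it, and shortcut each walk to a tour of its assigned sites. By the triangle inequality this does not increase its length. Space the $m$ robots of each component evenly along its tour. Since $m\le k$ and $k\ge2$, the latency on that tour is at most
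$$\max\{1,\;2-2/m\}\,L\;\le\;2(1-1/k)L.$$
If a component receives no sites, its robots join any other tour, which can only lower the latency. ∎

## 4 Computing Cyclic Solutions

This section is not needed for Theorem 1. It follows the approach of [2]: merge nearby tours, then enumerate groupings of a bounded number of clusters. We aim only for polynomial time when $k$ and $\varepsilon$ are fixed, and do not reprove the sharper overhead $(O(k/\varepsilon))^k$ stated there.

Assume $n>k$, since otherwise each site can have its own robot. Let $L^*>0$ be the optimal cyclic latency, let $0<\varepsilon\le1$, and put $\delta=\varepsilon L^*/2$. Let $H_t$ be the graph on $P$ that joins sites at distance at most $t$.

**Lemma 6.** *The graph $H_\delta$ has at most $z=k+2k/\varepsilon$ components. Moreover, there is a cyclic solution of latency at most $(1+\varepsilon)L^*$ whose groups are unions of these components.*

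*Proof.* An optimal cyclic solution has at most $k$ tours, of total length at most $kL^*$. At most $kL^*/\delta=2k/\varepsilon$ of their edges are longer than $\delta$. Deleting these edges leaves a spanning subgraph of $H_\delta$ with at most $z$ components.

Starting from the same solution, repeatedly merge two groups that are joined by an edge of $H_\delta$, and pool their robots. To combine their tours, traverse that edge twice and shortcut; this adds at most $2\delta$ to the total length. When no merge is possible, every group is a union of components of $H_\delta$. A final group with $q$ robots comes from at most $q$ original groups, so its tour has length at most $qL^*+2q\delta=q(1+\varepsilon)L^*$. ∎

**Theorem 7.** *Given a $\gamma$-approximation algorithm for TSP, a cyclic solution of latency at most $(1+\varepsilon)\gamma L^*$ can be computed with $k^{O(k/\varepsilon)}$ calls to that algorithm and $k^{O(k/\varepsilon)}\operatorname{poly}(n)$ additional time.*

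*Proof.* Find the least $t\ge0$ for which $H_t$ has at most $z$ components. By Lemma 6 we have $t\le\delta$, so each component of $H_\delta$ is a union of components of $H_t$.

Try all ways of distributing the components of $H_t$ and the robots among at most $k$ groups, with at least one robot in each group. There are at most $k^{z+k}$ ways. In each trial, compute a $\gamma$-approximate tour of every group, and return the best solution found. One trial has the groups and robot counts of Lemma 6, and its latency is at most $\gamma(1+\varepsilon)L^*$. ∎

In polynomial time one can achieve $\gamma=3/2$ in any metric [7], and any fixed $\gamma>1$ in Euclidean space of fixed dimension [3] (for the plane, see also [9]). Combining Theorems 1 and 7 and rescaling $\varepsilon$ gives the following.

**Corollary 8** (Afshani et al. [2])**.** *Fix $k\ge2$ and $\varepsilon>0$. The optimal latency over all schedules can be approximated in polynomial time within a factor $3(1-1/k)+\varepsilon$ in general metrics, and within a factor $2(1-1/k)+\varepsilon$ in Euclidean space of fixed dimension.*

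## 5 Conclusion and Future Work

Afshani et al. [2] conjecture that some cyclic solution is always optimal. Theorem 1 gives this for $k=2$, and we do not settle it for larger $k$.

Our proof uses only property $(*)$, and under that hypothesis alone the constant cannot be improved. To see this, place $n>k$ sites on the interval $[0,(k-1)L]$ with equal spacing $\eta=(k-1)L/(n-1)$. At time $t$, let robot $i$ be at the point of the interval nearest to $(i-1)L+t$. A site $(i-1)L+b$, with $i<k$ and $0\le b\le L$, is visited by robot $i+1$ at time $b-L$ and by robot $i$ at time $b$. So $(*)$ holds.

On the other hand, a tour of $r$ of these sites has length at least $2(r-1)\eta$. The tours of any cyclic solution therefore have total length at least $2(n-k)\eta$, and its latency is at least $2(n-k)\eta/k$. This tends to $2(1-1/k)L$ as $n\to\infty$.

These robots make only a single pass, so the example does not contradict the conjecture. It shows that a better constant will require more than the last and next visits around a single instant.

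## References

[1] P. Afshani, M. de Berg, K. Buchin, J. Gao, M. Löffler, A. Nayyeri, B. Raichel, R. Sarkar, H. Wang, and H.-T. Yang. Approximation algorithms for multi-robot patrol-scheduling with min-max latency. In *Proc. WAFR*, 2020. arXiv:2005.02530.

[2] P. Afshani, M. de Berg, K. Buchin, J. Gao, M. Löffler, A. Nayyeri, B. Raichel, R. Sarkar, H. Wang, and H.-T. Yang. On cyclic solutions to the min-max latency multi-robot patrolling problem. In *Proc. SoCG*, LIPIcs 224, 2:1–2:14, 2022. Full version: arXiv:2203.07280.

[3] S. Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. *J. ACM*, 45(5):753–782, 1998.

[4] S. Banach. Un théorème sur les transformations biunivoques. *Fund. Math.*, 6:236–239, 1924.

[6] Y. Chevaleyre. Theoretical analysis of the multi-agent patrolling problem. In *Proc. IEEE/WIC/ACM Int. Conf. on Intelligent Agent Technology*, 302–308, 2004.

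[7] N. Christofides. Worst-case analysis of a new heuristic for the travelling salesman problem. Report 388, GSIA, Carnegie Mellon University, 1976.

[8] B. Knaster. Un théorème sur les fonctions d'ensembles. *Ann. Soc. Polon. Math.*, 6:133–134, 1928.

[9] J. S. B. Mitchell. Guillotine subdivisions approximate polygonal subdivisions. *SIAM J. Comput.*, 28(4):1298–1309, 1999.

[10] F. Pasqualetti, A. Franchi, and F. Bullo. On cooperative patrolling: optimal trajectories, complexity analysis, and approximation algorithms. *IEEE Trans. Robotics*, 28(3):592–606, 2012.

[11] A. Tarski. A lattice-theoretical fixpoint theorem and its applications. *Pacific J. Math.*, 5(2):285–309, 1955.

[12] W. Wang, Z. Wang, J. He, X. Guan, and X. Duan. Minimizing worst-case weighted latency for multi-robot persistent monitoring: theory and RL-based solutions. arXiv:2605.09633, 2026.
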